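\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Short proofs for pattern avoidance under Mallows distributions]
{Short proofs for the probability of avoiding a pattern of length three under Mallows distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinsky proved four theorems on the asymptotic probability that a Mallows permutation with parameter $q\in(0,1)$ avoids a pattern $\tau\in S_3\setminus\{321\}$. We give short, self-contained proofs of all four. For $123$, $132$ and $213$ it is enough to count inversions. For $312$ and $231$, the continued fraction criteria and the explicit bounds on the decay rate all follow from one two-sided inequality.
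\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

A sequence of distinct numbers \emph{avoids} a pattern $\tau\in S_3$ if none of its three-term subsequences is in the same relative order as $\tau$. Write $S_n(\tau)$ for the set of $\sigma=\sigma_1\cdots\sigma_n\in S_n$ that avoid $\tau$, and $\inv(\sigma)$ for the number of pairs $i<j$ with $\sigma_i>\sigma_j$. The Mallows distribution with parameter $q>0$ is
$$
P_n^q(\sigma)=\frac{q^{\inv(\sigma)}}{Z_n},\qquad Z_n=\sum_{\sigma\in S_n}q^{\inv(\sigma)}.
$$
Reading permutations backwards turns $P_n^q$ into $P_n^{1/q}$, so we fix $q\in(0,1)$ throughout.

The asymptotic behavior of $P_n^q(S_n(\tau))$ for $\tau\ne321$ is the subject of the four theorems of Pinsky \cite{P}. We prove all four, and we keep their numbering. The proofs in \cite{P} build the random permutation from truncated geometric random variables. They then use estimates of iterated sums for $123$, and a cutoff at scale $n^\alpha$ for $132$. For $312$ they use an independence property from \cite{BP}, an analytic continuation, and a case analysis of nested inequalities. None of these steps is needed below. We know of no other proofs in the literature; the recent paper \cite{BDFKM} treats $q=e^{\beta/n}$ and refers to \cite{P} for fixed $q$.

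We work directly with the sums
$$
I_n(\tau)=\sum_{\sigma\in S_n(\tau)}q^{\inv(\sigma)}.
$$
The \emph{inversion table} of $\sigma$ is $(b_1,\dots,b_n)$, where $b_i=|\{j>i:\sigma_j<\sigma_i\}|$. Since $\sigma_i$ is the $(b_i+1)$st smallest value not among $\sigma_1,\dots,\sigma_{i-1}$, each sequence of integers with $0\le b_i\le n-i$ is the table of exactly one permutation. Also $\inv(\sigma)=\sum_ib_i$. Hence $Z_n=\prod_{k=1}^n\frac{1-q^k}{1-q}$. With $w=\prod_{k=1}^\infty(1-q^k)>0$, this gives
\begin{equation}\label{reduce}
(1-q)^nI_n(\tau)\le P_n^q(S_n(\tau))\le w^{-1}(1-q)^nI_n(\tau).
\end{equation}
The map $\sigma\mapsto\sigma^{-1}$ takes $S_n(312)$ onto $S_n(231)$, and the map $\sigma\mapsto(n+1-\sigma_{n+1-i})_{i=1}^n$ takes $S_n(132)$ onto $S_n(213)$. Both preserve the number of inversions. So only the patterns $123$, $132$ and $312$ need to be treated.

\begin{theorem}\label{t123}
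$\displaystyle\lim_{n\to\infty}\big(P_n^q(S_n(123))\big)^{1/n^2}=q^{1/4}$.
\end{theorem}

\begin{theorem}\label{t132}
For $\tau\in\{132,213\}$ and all $n\ge1$,
$$
(1-q)^n\le P_n^q(S_n(\tau))\le w^{-2}(1-q)^n.
$$
In particular, $\lim_{n\to\infty}\big(P_n^q(S_n(\tau))\big)^{1/n}=1-q$.
\end{theorem}

The upper bound sharpens the statement in \cite{P}, which gives only the limit. Both proofs start from known facts. A $123$-avoiding permutation splits into two decreasing subsequences \cite[Chapter 4]{B}, and the count of inversions that we derive from this is a case of Mantel's theorem. A $132$-avoiding permutation has a weakly decreasing inversion table; Claesson, Jel\'inek and Steingr\'imsson \cite[Lemma 10]{CJS} use this to compare such permutations with integer partitions, as we do. We reprove these facts where they are used.

We turn to $312$ and $231$. For $x\in[0,\infty]$, let
$$
F(x)=\sum_{j=0}^\infty x^j=\begin{cases}\frac1{1-x},&x<1,\\ \infty,&x\ge1.\end{cases}
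$$
Both remaining theorems are consequences of the following proposition.

\begin{proposition}\label{key}
The limit
$$
\lambda=\lim_{n\to\infty}\big(P_n^q(S_n(312))\big)^{1/n}=\lim_{n\to\infty}\big(P_n^q(S_n(231))\big)^{1/n}
$$
exists and lies in $[1-q,1]$. Put $\rho=(1-q)/\lambda$. There are numbers $h_0,h_1,\dots$ such that
\begin{equation}\label{orbit}
h_0=1,\qquad h_k=\rho q^kF(h_{k+1})\quad(k\ge0),
\end{equation}
and
\begin{equation}\label{trap}
\rho q^k<h_k<q^k\quad(k\ge1).
\end{equation}
\end{proposition}

The numbers $I_n(312)$ are known to be the $q$-Catalan numbers of Carlitz and Riordan \cite{CR}; see \cite{BK,DDJSS}. The functional equation for their generating function and the resulting continued fraction are classical \cite{F}, and the idea of iterating this equation to bound $\lambda$ is from \cite{P}. The equation that locates the radius of convergence is the usual one for a supercritical sequence \cite[Section V.2]{FS}. What we add is \eqref{trap}, and the observation that the continued fraction needs to be examined only at the single point $\rho$.

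For $N\ge1$, $c\in(0,\infty)$ and $y\in[1,\infty]$, let
$$
K_N(c,y)=cF\big(cqF\big(cq^2\cdots F(cq^{N-1}y)\cdots\big)\big).
$$
Precisely, $K_1(c,y)=cy$ and $K_{N+1}(c,y)=K_N\big(c,F(cq^Ny)\big)$.

\begin{theorem}\label{tcrit}
Let $c>0$ and $N\ge1$.

\noindent i. If $F\big(K_N(c,1+cq^N)\big)=\infty$, then $\lambda>\frac{1-q}c$.

\noindent ii. If $F\big(K_N\big(c,F(\frac{cq^N}{1-q})\big)\big)<\infty$, then $\lambda<\frac{1-q}c$. The same conclusion holds if the hypothesis is satisfied, for this $N$, by numbers $b<c$ arbitrarily close to $c$ in place of $c$.
\end{theorem}

\begin{theorem}\label{tbounds}
One has $LB(q)<\lambda<UB(q)$, where
\begin{align*}
LB(q)&=\frac{2q^2(1-q)(1-q^3)}{1-q^4-\sqrt{(1-q^4)^2-4q^2(1-q)(1-q^3)}},\\
UB(q)&=\frac{2q^2(1+q^2)(1-q)}{1-\sqrt{1-4q^2(1+q^2)(1-q)}}.
\end{align*}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{tcrit} gives slightly more. Part (i) holds with $1+cq^N$ replaced by the larger quantity $F(cq^N)$. For the conclusion of part (ii) it suffices that $K_N(c,F(q^N))\le1$. This test is free of the factor $\frac1{1-q}$, which weakens (ii) when $q$ is near $1$.
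\end{remark}

Sections 2--6 contain, in this order, the proofs of Proposition \ref{key} and of Theorems \ref{tcrit}, \ref{tbounds}, \ref{t123} and \ref{t132}. Apart from elementary facts about power series, the only result we quote is Fekete's lemma: if $a_n>0$ and $a_{m+n}\ge a_ma_n$ for all $m,n$, then $\lim_{n\to\infty}a_n^{1/n}$ exists in $(0,\infty]$.

\section{Proof of Proposition \ref{key}}

Let $a_n=I_n(312)$, with $a_0=1$. Suppose that every entry of a sequence $u$ is smaller than every entry of a sequence $v$. Then $\inv(uv)=\inv(u)+\inv(v)$. Moreover, $uv$ avoids $312$ if and only if $u$ and $v$ do, because an occurrence of $312$ starts with its largest entry. We use this twice.

First, it gives $a_{m+n}\ge a_ma_n$. Since $1\le a_n\le Z_n\le(1-q)^{-n}$, Fekete's lemma shows that $a_n^{1/n}\to1/\rho$ for some $\rho\in[1-q,1]$. By \eqref{reduce}, $\lambda$ exists and equals $(1-q)/\rho$.

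Second, write $\sigma\in S_n$ as $\alpha1\beta$. If $\sigma$ avoids $312$, then every entry of $\alpha$ is smaller than every entry of $\beta$. Given this, take $u=\alpha1$ and $v=\beta$. We see that $\sigma$ avoids $312$ exactly when $\alpha$ and $\beta$ do, and that $\inv(\sigma)=k+\inv(\alpha)+\inv(\beta)$, where $k$ is the length of $\alpha$. Thus
$$
a_n=\sum_{k=0}^{n-1}q^ka_ka_{n-1-k},\qquad n\ge1.
$$
For the formal power series $A(x)=\sum_{n\ge0}a_nx^n$ and $B(x)=xA(qx)$, this says that $A=1+BA$, that is, $A=\sum_{j\ge0}B^j$. All coefficients are nonnegative, so we may substitute any $x\ge0$, allowing the value $\infty$:
\begin{equation}\label{AB}
A(x)=F(B(x)).
\end{equation}

The radius of convergence of $A$ is $\rho$. By \eqref{AB}, therefore, $B(x)<1$ for $0\le x<\rho$ and $B(x)\ge1$ for $x>\rho$. The radius of convergence of $B$ is $\rho/q>\rho$, so $B$ is continuous at $\rho$. Hence $B(\rho)=1$.

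Set $h_k=B(\rho q^k)=\rho q^kA(\rho q^{k+1})$. Then $h_0=1$, and \eqref{AB} gives the recursion in \eqref{orbit}. Since $A$ is strictly increasing on $[0,\rho)$, for $k\ge1$ we have
$$
1=A(0)<A(\rho q^{k+1})<A(\rho q)=\frac{B(\rho)}\rho=\frac1\rho.
$$
Multiplying by $\rho q^k$ gives \eqref{trap}.\hfill$\square$

\section{Proof of Theorem \ref{tcrit}}

The map $F:[0,\infty]\to[1,\infty]$ is continuous and nondecreasing, and it is strictly increasing until it reaches $\infty$. By induction on $N$, the map $K_N$, with values in $(0,\infty]$, is continuous and nondecreasing in both variables, and it is strictly increasing in $y$ until it reaches $\infty$.

Iterating \eqref{orbit} gives $K_N(\rho,F(h_N))=1$. So \eqref{trap} yields
\begin{equation}\label{two}
K_N\big(\rho,F(\rho q^N)\big)<1<K_N\big(\rho,F(q^N)\big).
\end{equation}

\noindent\emph{Proof of part (i).} If $c\le\rho$, then by \eqref{two},
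$$
K_N(c,1+cq^N)\le K_N\big(c,F(cq^N)\big)<1,
$$
and the hypothesis fails. Thus $c>\rho$, which means that $\lambda>\frac{1-q}c$.

\medskip

\noindent\emph{Proof of part (ii).} Either hypothesis implies that $K_N\big(c,F(\frac{cq^N}{1-q})\big)\le1$; for the second one, let $b\to c$. If $c\ge\rho$, then $c\ge1-q$, and by \eqref{two},
$$
K_N\big(c,F(\tfrac{cq^N}{1-q})\big)\ge K_N\big(c,F(q^N)\big)>1.
$$
Thus $c<\rho$, which means that $\lambda<\frac{1-q}c$.\hfill$\square$

\section{Proof of Theorem \ref{tbounds}}

By \eqref{orbit} and \eqref{trap}, we have $h_kh_{k+1}=h_k-\rho q^k$. Hence $h_1=1-\rho$ and
$$
h_1h_2=1-(1+q)\rho,\qquad h_1h_2h_3=1-(1+q+q^2)\rho+q^2\rho^2.
$$
Since $\rho\ge1-q$, \eqref{trap} gives $\rho q^3<h_3<\frac{\rho q^3}{1-q}$. Multiplying by $h_1h_2>0$ and collecting terms, we obtain
\begin{align*}
1-(1+q+q^2+q^3)\rho+(q^2+q^3+q^4)\rho^2&>0,\\
1-q-\rho+(q^2+q^4)\rho^2&<0.
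\end{align*}
With $\rho=(1-q)/\lambda$, these inequalities read $L(\lambda)>0$ and $U(\lambda)<0$, where
\begin{align*}
L(z)&=z^2-(1-q^4)z+q^2(1-q)(1-q^3),\\
U(z)&=z^2-z+q^2(1+q^2)(1-q).
\end{align*}
So $U$ has real roots, and $\lambda$ is less than the larger one. Since $L(1-q)=-q(1-q)^2(1-q^3)<0$ and $\lambda\ge1-q$, the roots of $L$ are real as well, and $\lambda$ exceeds the larger one. For $s,p>0$ with $s^2\ge4p$, the larger root of $z^2-sz+p$ is $2p/(s-\sqrt{s^2-4p})$. The two roots in question are therefore $UB(q)$ and $LB(q)$.\hfill$\square$

\section{Proof of Theorem \ref{t123}}

Let $\sigma\in S_n(123)$, and suppose that exactly $k$ of its entries are smaller than all earlier entries. These $k$ entries decrease. The other $n-k$ entries also decrease, since an increasing pair among them, together with an earlier smaller entry, would form a $123$. Hence
$$
\inv(\sigma)\ge\binom k2+\binom{n-k}2=\frac{n^2}4-\frac n2+\Big(k-\frac n2\Big)^2.
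$$
Equality holds for the permutation $k,k-1,\dots,1,n,n-1,\dots,k+1$, which avoids $123$. Taking $k=\lceil n/2\rceil$, we find that the least number of inversions in $S_n(123)$ is $m_n=n^2/4+O(n)$. Since $1\le Z_n\le n!$,
$$
\frac{q^{m_n}}{n!}\le P_n^q(S_n(123))\le n!\,q^{m_n}.
$$
The theorem follows because $(n!)^{1/n^2}\to1$.\hfill$\square$

\section{Proof of Theorem \ref{t132}}

Let $\sigma\in S_n(132)$ have inversion table $(b_1,\dots,b_n)$. If $b_i<b_{i+1}$, then some $j>i+1$ is counted by $b_{i+1}$ but not by $b_i$. For this $j$ we have $\sigma_i<\sigma_j<\sigma_{i+1}$, which is an occurrence of $132$. So the integers $d_i=b_i-b_{i+1}$, $1\le i<n$, are nonnegative. Since $b_n=0$, they determine $\sigma$, and $\inv(\sigma)=\sum_iid_i$. Therefore
$$
1\le I_n(132)\le\prod_{i=1}^{n-1}\sum_{d=0}^\infty q^{id}\le w^{-1},
$$
where the lower bound is the contribution of the identity permutation. Now apply \eqref{reduce}.\hfill$\square$

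\end{document}
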